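\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Symb}{Symb}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}

\title{Companion points on the eigencurve without interpolation of periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

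\begin{document}

\begin{abstract}
By work of Breuil--Emerton and Bergdall, the Galois representation of a $p$-ordinary newform splits at $p$ exactly when its critical point on the eigencurve has a companion, and exactly when the weight map ramifies there. We give a short proof. An elementary perturbation lemma replaces the interpolation of crystalline periods and the deformation theory, and differentiation of functions on $\Z_p$ replaces Coleman's theory at the critical slope.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of Bergdall's form \cite[Theorem 1.1]{Ber} of the splitting criterion of Breuil and Emerton \cite[Th\'eor\`eme 1.1.3]{BE}. The main observation is that the critical slope is an integer. After an unramified twist, the crystalline periods of all classical points near a critical point therefore lie in one fixed Banach space. That space has finite-dimensional Galois cohomology, and this is enough to pass to the limit to first order.

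Let $p$ be a prime, let $N$ be prime to $p$, and let $f$ be a cuspidal newform of weight $k\geq 2$, level $\Gamma_1(Np^r)$ and nebentypus $\eps=\eps_p\eps^p$. We assume that $f$ is ordinary, that is, $a_p(f)$ is a $p$-adic unit. Its Galois representation $\rho_f$ is normalized so that a geometric Frobenius $\Frob_\ell$ has trace $a_\ell(f)$ for $\ell\nmid Np$.

Put $\Gamma=\Gamma_1(N)\cap\Gamma_0(p)$. Let $\cH$ be the Hecke algebra generated by $U_p$, the $T_\ell$ for $\ell\nmid Np$, and the diamond operators $\langle a\rangle$ of $\Gamma$. Let $\kappa:\cC\to\cW$ be the eigencurve of tame level $N$ with its weight map. The form $f$ determines a point $x=x_{f,\crit}$ of $\cC$ of slope $k-1$, recalled in \S\ref{sec:curve}. One says that $x$ \emph{has a companion point} if the system of eigenvalues
\[
x^*:\quad T_\ell\mapsto \ell^{1-k}x(T_\ell),\qquad U_p\mapsto p^{1-k}x(U_p),\qquad \langle a\rangle\mapsto x(\langle a\rangle)
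\]
also occurs on $\cC$.

\begin{theorem}\label{thm:main}
The following conditions on $f$ are equivalent:
\begin{enumerate}
\item[(a)] $\rho_f|_{G_{\Q_p}}$ is a direct sum of two characters;
\item[(b)] $x_{f,\crit}$ has a companion point;
\item[(c)] $\kappa$ is ramified at $x_{f,\crit}$.
\end{enumerate}
\end{theorem}

The prototype is the mod $p$ theorem of Gross \cite{Gro}, and Ghate \cite{Gha} obtained partial results in characteristic zero. Breuil and Emerton work in the $p$-adic cohomology of modular curves. They obtain a companion \emph{form}, a refinement of (b) at the primes dividing $N$ which we do not pursue. Bergdall's argument goes through (c). It is the closest to ours and the simplest earlier proof that we know, and Hsu \cite{Hsu} has extended it to Hilbert modular forms.

For (a)$\Rightarrow$(c), Bergdall uses Sen theory in families, Kisin's interpolation of crystalline periods and his deformation functor \cite{Kis}, and the infinitesimal interpolation theorem and constant weight lemma of Bella\"iche--Chenevier \cite{BC}. For (c)$\Rightarrow$(b), he uses Coleman's description of the cokernel of $\theta^{k-1}$ in slope $k-1$, which he has to extend to level $Np^r$. We need none of these results. Our three steps are as follows.
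\begin{enumerate}
\item (a)$\Rightarrow$(c). If $\kappa$ were \'etale at a split point, then Lemma \ref{lem:limit}, applied twice, would make both diagonal characters Hodge--Tate to first order. The weight of the determinant could then not move.
\item (c)$\Rightarrow$(b). Ramification produces an eigensymbol that kills polynomials. Such a symbol factors through $(d/dz)^{k-1}$, and this gives the companion. The argument is the same for every $r$.
\item (b)$\Rightarrow$(a). A companion point is ordinary, so it supplies a second stable line.
\end{enumerate}
Our inputs are the construction of families of forms and of symbols, classicality in small slope, the local properties of the Galois representations of \emph{classical} forms, Tate's theorem on $\Cp$, and Fontaine's fundamental exact sequence.

This cycle of implications is Bergdall's. So is the idea of showing that the diagonal characters have constant weight to first order, for which he credits a computation in \cite{Bel}. Step (2) is the mechanism behind Stevens's control theorem, used at critical slope for $r=0$ in \cite{PS} and \cite{Bel}. Step (3) is well known; see \cite[Proposition 11]{Gha}. What is new, as far as we know, is the way step (1) is carried out. Lemma \ref{lem:limit} itself is a variant of a standard perturbation argument for semi-Fredholm operators (compare \cite[IV.5]{Kat}).

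\section{Proof of the theorem}

We write $G=G_{\Q_p}$, $I\subset G$ for the inertia group, and $\chi$ for the cyclotomic character. Coefficients lie in a finite extension $L$ of $\Q_p$, enlarged when necessary. A weight is \emph{arithmetic} if it has the form $z\mapsto z^j\eta(z)$, with $j\in\Z$ and $\eta$ of finite order. We put
\[
s_n=(p-1)p^n\qquad(n\geq1).
\]
These integers tend to infinity, while the weights $z^{s_n}$ tend to the trivial character.

\subsection{The eigencurve and the point $x_{f,\crit}$}\label{sec:curve}

We first collect the standard facts that we need about $\cC$; see \cite{CM,Buz}. Given a weight $w$ and $\nu\geq0$, there are a closed disc $\Sp R\subset\cW$ around $w$ and a finite free $R$-module $M$ with an action of $\cH$, whose fiber at each $w'$ is the space $M^\dagger_{w'}(\Gamma)^{\leq\nu}$ of overconvergent forms of slope at most $\nu$. The curve $\cC$ is glued from the spectra of the images of $R\otimes\cH$ in $\End_R(M)$. In particular $\kappa$ is flat, so it is \'etale wherever it is unramified.

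Let $y$ be a system of eigenvalues of slope at most $\nu$, and let the subscript $(y)$ denote a generalized eigenspace. The local ring of the disc at $w$ is henselian. So, after shrinking the disc, an idempotent of the Hecke algebra cuts out a free summand $M_y$ of $M$ with fiber $M_w^\dagger(\Gamma)_{(y)}$ at $w$. The system $y$ is a point of weight $w$ if and only if $M_y\neq0$, and the Hecke algebra of $M_y$ then defines a neighborhood of $y$. If $M_y$ has rank one, this algebra is $R$. Hence:

\medskip\noindent\textbf{(C1)} \emph{If $\kappa$ is ramified at $y$, then $\dim M^\dagger_{\kappa(y)}(\Gamma)_{(y)}\geq2$.}
\medskip

The curve carries a continuous, odd, two-dimensional pseudocharacter of $G_\Q$ sending $\Frob_\ell$ to $T_\ell$. At a point $y$ it is the trace of a semisimple representation $\rho_y$, and
\begin{equation}\label{eq:det}
\det\rho_y(\Frob_\ell)=\ell^{-1}\,\kappa(y)(\ell)\,y(\langle\ell\rangle).
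\end{equation}
Call a system of eigenvalues \emph{non-Eisenstein} if its values on the $T_\ell$ are the Frobenius traces of an absolutely irreducible two-dimensional representation.

\medskip\noindent\textbf{(C2)} \emph{A non-Eisenstein point has an affinoid neighborhood $\Sp A$ carrying a continuous representation $G_\Q\to\GL_2(A)$ whose specialization at each point $y$ is $\rho_y$ and is irreducible.}
\medskip

This is Wiles's construction \cite[\S2.2]{Wil}. In an eigenbasis for complex conjugation, the diagonal entries and the products $b(g)c(g')$ of off-diagonal entries are polynomials in traces, and it suffices to invert one such product.

\medskip\noindent\textbf{(C3)} \emph{A non-Eisenstein point $y$ of arithmetic weight $w$ is a limit of classical cuspidal points $y_n$ of weight $wz^{s_n}$, for $n\gg0$.}
\medskip

Indeed, let $y_n$ be any system in the fiber of $M_y$ at $wz^{s_n}$. Then $y_n\to y$ by continuity of roots. For large $n$, the point $y_n$ is classical by Coleman's theorem that forms of weight $z^j\eta$ and slope less than $j-1$ are classical \cite{Col1,Col2}. It is cuspidal by (C2).

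\medskip\noindent\textbf{(C4)} \emph{If $y$ comes from a classical cusp form of weight at least $2$, then
\[
(\Cp\otimes_{\Q_p}\rho_y)^G\neq0\qquad\text{and}\qquad (B_\cris^+\otimes_{\Q_p}\rho_y)^{G,\,\varphi=y(U_p)}\neq0 .
\]
If moreover $y(U_p)$ is a unit, then $\rho_y^{I}\neq0$.}
\medskip

The first assertion comes from the Hodge--Tate decomposition \cite{Fal}. The second comes from local-global compatibility at $p$ for classical newforms: see \cite{Sch} for level prime to $p$, and \cite{Sai} in general. The third is in \cite{Wil}.

We now recall the point $x=x_{f,\crit}$ of \cite[\S2.1]{Ber}. It is defined when $\eps_p$ has conductor $p^r$; for the one remaining case see Remark \ref{rem:steinberg}. It is the system of eigenvalues of the following form $\tilde f$.
\begin{itemize}
\item If $r=0$, the Hecke polynomial of $f$ at $p$ has a unit root and a root $\beta$ of valuation $k-1$. Then $\tilde f$ is the $p$-stabilization of $f$ with $U_p$-eigenvalue $\beta$.
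\item If $r>0$, then $\tilde f$ is the newform attached to $f\otimes\eps_p^{-1}$. It has level $Np^r$ and $U_p$-eigenvalue $p^{k-1}\eps^p(p)/a_p(f)$.
\end{itemize}
In both cases $x$ has slope $k-1$ and weight $z^k\eps_p^{-1}$, and newform theory gives
\begin{equation}\label{eq:multone}
\dim S_k(\Gamma_1(Np^m))_{(x)}=1\qquad\text{for } m=\max(r,1).
\end{equation}
The representation $\rho_x$ is absolutely irreducible. It is a twist of $\rho_f$ by a character of finite order, so we may replace $\rho_f$ by $\rho_x$ in (a). Since $f$ is ordinary, there is an exact sequence
\begin{equation}\label{eq:ord}
0\to\psi_1\to\rho_x|_G\to\psi_2\to0,
\end{equation}
where the characters $\psi_1$ and $\psi_2\chi^{k-1}$ have finite order on $I$.

\subsection{First-order variation of the weight}\label{sec:local}

This subsection is purely local. Let $\Sp R$ be a closed disc over $L$ with coordinate $s$ and center $0$, and let $\sigma:G\to\GL_2(R)$ be a continuous representation. We write $\sigma_a$ for its specialization at $s=a$, and $\tilde\sigma$ for its reduction modulo $s^2$. Cohomology is continuous cohomology, and tensor products with spaces of periods are over $\Q_p$.

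\begin{lemma}\label{lem:limit}
Let $E$ be a $\Q_p$-Banach space with a continuous isometric action of $G$, such that $H^0(G,E\otimes\sigma_0)$ and $H^1(G,E\otimes\sigma_0)$ are finite-dimensional. If $(E\otimes\sigma_{s_n})^G\neq0$ for all large $n$, then $E\otimes\tilde\sigma$ has a $G$-invariant vector that is nonzero modulo $s$.
\end{lemma}

\begin{proof}
Let $X=E\otimes L^2$, and let $Y$ be the Banach space of continuous maps $G\to X$. Define $d_a:X\to Y$ by
\[
(d_av)(g)=(g\otimes\sigma_a(g))v-v .
\]
Its kernel is $(E\otimes\sigma_a)^G$. Since $G$ is compact, $\sigma(G)$ is bounded, so
\[
d_a=d_0+ad'+O(|a|^2)
\]
in operator norm, with $d'$ bounded. The kernel $K$ of $d_0$ is finite-dimensional. The image of $d_0$ has finite codimension in the Banach space of continuous cocycles. By the open mapping theorem this image is closed, and there is a constant $C$ such that $\dist(v,K)\leq C\|d_0v\|$ for all $v\in X$.

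Choose $v_n\in\ker d_{s_n}$ with $1\leq\|v_n\|\leq p$. Then
\begin{equation}\label{eq:taylor}
d_0v_n+s_nd'v_n=O(|s_n|^2).
\end{equation}
In particular $d_0v_n\to0$, so $\dist(v_n,K)\to0$. As $K$ is finite-dimensional over $\Q_p$, a subsequence of $(v_n)$ converges to some nonzero $v\in K$. Dividing \eqref{eq:taylor} by $s_n$ shows that $d_0(v_n/s_n)\to-d'v$ along this subsequence. The image of $d_0$ is closed, so $d_0v'=-d'v$ for some $v'\in X$. This says that $v+sv'$ is invariant in $E\otimes\tilde\sigma$.
\end{proof}

Fix an integer $h\geq1$. We will apply the lemma to $\Cp$ and to
\[
B_h=(B_\cris^+)^{\varphi=p^h},
\]
a closed subspace of the Banach space $B_\cris^+=A_\cris[1/p]$. We need two classical facts. By Tate \cite[\S3.3]{Tat}, the groups $H^0(G,\Cp(j))$ and $H^1(G,\Cp(j))$ vanish for $j\neq0$, and for $j=0$ they are the $\Q_p$-lines with bases $1$ and $\log\chi$. By Fontaine (see \cite[\S5.3]{Fon} and \cite[\S1]{CF}), there is an exact sequence of Banach representations
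\[
0\to\Q_p(h)\to B_h\to B_\dR^+/t^hB_\dR^+\to0 .
\]
Thus $B_h$ is a successive extension of $\Q_p(h),\Cp(h-1),\dots,\Cp(1),\Cp$. Finite-dimensional representations of $G$ have finite-dimensional cohomology. It follows that the finiteness hypothesis of Lemma \ref{lem:limit} holds for $E=\Cp$ and for $E=B_h$ whenever $\sigma_0$ is Hodge--Tate.

A character with values in $L[s]/(s^2)$ is called Hodge--Tate, or crystalline, if its underlying $\Q_p$-representation is. A product of two Hodge--Tate characters is Hodge--Tate, being a quotient of their tensor product over $\Q_p$. Characters of finite order on $I$ are Hodge--Tate of weight zero.

\begin{proposition}\label{prop:local}
Suppose that $\sigma_0=\psi_1\oplus\psi_2$, where $\psi_1$ and $\psi_2\chi^h$ have finite order on $I$. Suppose that $(\Cp\otimes\sigma_{s_n})^G$ and $(B_h\otimes\sigma_{s_n})^G$ are nonzero for all large $n$. Then $\det\tilde\sigma$ is Hodge--Tate.
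\end{proposition}

\begin{proof}
In a suitable basis,
\[
\tilde\sigma=\begin{pmatrix}\tilde\psi_1&sb\\ sc&\tilde\psi_2\end{pmatrix}.
\]
Because $s^2=0$, each $\tilde\psi_i$ is a character lifting $\psi_i$, and $\det\tilde\sigma=\tilde\psi_1\tilde\psi_2$. We have
\[
(\Cp\otimes\psi_2)^G=0\qquad\text{and}\qquad(B_h\otimes\psi_1)^G=0 .
\]
The first equality is Tate's theorem. For the second, $\psi_1$ is trivial on an open subgroup $I'$ of $I$. Now $\varphi$ is an isometry of $B_\cris^{I'}=\widehat{\Q_p^{\mathrm{ur}}}$ and $h\geq 1$, so $B_h^{I'}=0$.

Lemma \ref{lem:limit} with $E=B_h$ gives an invariant vector $(v_1,v_2)$ of $B_h\otimes\tilde\sigma$ that is nonzero modulo $s$. The reduction of $v_1$ lies in $(B_h\otimes\psi_1)^G=0$. So $v_1$ is divisible by $s$, and $v_2$ is not. The entry $sc$ kills multiples of $s$, so $v_2$ is invariant in $B_h\otimes\tilde\psi_2$. Then $v_2$ and $sv_2$ are $L$-linearly independent elements of $D_\cris(\tilde\psi_2)$. Since $\tilde\psi_2$ has dimension two over $L$, it is crystalline, and hence Hodge--Tate.

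The same argument with $E=\Cp$, and with the indices exchanged, gives two $L$-linearly independent elements of $(\Cp\otimes\tilde\psi_1)^G$. So $\tilde\psi_1$ is Hodge--Tate too, and therefore so is $\tilde\psi_1\tilde\psi_2$.
\end{proof}

\subsection{Ramification and companion points}\label{sec:symbols}

For a weight $w$, let $\cA_w$ be the space of locally analytic functions $\Z_p\to L$. Integer matrices $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $p\nmid a$, $p\mid c$ and $\det\gamma\neq0$ act on it by
\[
(\gamma F)(z)=\frac{w(a+cz)}{(a+cz)^{2}}\,F\!\left(\frac{b+dz}{a+cz}\right).
\]
An \emph{overconvergent modular symbol} of weight $w$ is a $\Gamma$-invariant $L$-valued pairing $\Phi(\delta,F)$, additive in $\delta\in\mathrm{Div}^0\,\mathbf P^1(\Q)$ and continuous and linear in $F\in\cA_w$. These form a space $\Symb_w$. A double coset $\coprod_i\Gamma\gamma_i$ acts on it by sending $\Phi$ to $\sum_i\Phi(\gamma_i\delta,\gamma_iF)$.

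Suppose that $w=z^j\eta$ with $j\geq2$, and that $\eta$ is trivial on $1+p^m\Z_p$, where $m\geq1$. Restricting $\Phi$ to polynomials of degree at most $j-2$ gives a classical modular symbol $\res\Phi$ of weight $j$ and level $\Gamma_1(Np^m)$. The map $\res$ is $\cH$-equivariant. Indeed, the generators of $\cH$ are given at both levels by the same matrices $\gamma_i$, which can be chosen with $(a,c)\equiv(1,0)\bmod p^m$, so that $\eta(a+cz)=1$. By the Eichler--Shimura isomorphism, the multiplicity of a non-Eisenstein system in classical symbols is twice its multiplicity in classical forms.

The next lemma is part of the usual identification of $\cC$ with the eigencurve built from symbols; see \cite[\S7]{PS} and \cite[Theorem 3.30]{Bel}. We recall the argument, since \cite{Bel} takes $p$ to be odd.

\begin{lemma}\label{lem:compare}
Let $w$ be an arithmetic weight, and let $y$ be a non-Eisenstein system of finite slope. Then
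\[
2\dim M_w^\dagger(\Gamma)_{(y)}\leq\dim(\Symb_w)_{(y)},
\]
with equality if $w\neq z^2$.
\end{lemma}

\begin{proof}
We use two theorems of Stevens. First, the spaces $\Symb_{w'}^{\leq\nu}$ are finite-dimensional, and over a small disc $\Sp R$ around $w$ there is a finite free Hecke module $S$ whose fiber at each $w'$ embeds in $\Symb_{w'}^{\leq\nu}$, with equality if $w'\neq z^2$. Second, in weight $z^j\eta$ and slope less than $j-1$, the map $\res$ is an isomorphism onto the classical symbols with nebentypus $\eta$ at $p$. See \cite{PS} and \cite[\S3]{Bel}, and \cite[\S3]{Han} for arbitrary $p$ and $\eta$. (In the language of \cite{Han}, $\Symb_w$ is an $H^1_c$, which differs from $H^1$ only by Eisenstein systems.)

Take $\nu$ at least the slope of $y$. As in \S\ref{sec:curve}, one idempotent in the Hecke algebra of $M\oplus S$ cuts out the summand $M_y\oplus S_y$ belonging to $y$. For large $n$, its fiber at $wz^{s_n}$ is classical, by the theorems of Coleman and Stevens. The systems occurring there tend to $y$. Hence for large $n$ none comes from an Eisenstein series, since those of a fixed level lie in finitely many families of reducible systems. Eichler--Shimura now gives $\operatorname{rank}S_y=2\operatorname{rank}M_y$. Specializing at $w$ proves the lemma.
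\end{proof}

\begin{proposition}\label{prop:companion}
If $\kappa$ is ramified at $x=x_{f,\crit}$, then $x$ has a companion point.
\end{proposition}

\begin{proof}
Let $w=\kappa(x)$. By (C1) and Lemma \ref{lem:compare}, the space $(\Symb_w)_{(x)}$ has dimension at least $4$. By \eqref{eq:multone} and Eichler--Shimura, its image under $\res$ has dimension at most $2$. The kernel is therefore a nonzero Hecke module, and it contains an eigenvector $\Phi$ with system $x$.

Let $F$ be locally a polynomial of degree at most $k-2$. For large $n$, each function $F(b+p^nz)$ is a single polynomial of degree at most $k-2$. As $\res\Phi=0$, we get
\[
x(U_p)^n\,\Phi(\delta,F)=\sum_{b=0}^{p^n-1}\Phi\Bigl(\left(\begin{smallmatrix}1&b\\0&p^n\end{smallmatrix}\right)\delta,\;F(b+p^nz)\Bigr)=0 .
\]
So $\Phi$ kills every such $F$. These functions form the kernel of
\[
\partial=(d/dz)^{k-1}:\cA_w\to\cA_{w^*},\qquad w^*=wz^{2-2k}.
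\]
The map $\partial$ is surjective, since one can integrate on small discs. It is then open, by the open mapping theorem for countable inductive limits of Banach spaces. Thus $\Phi(\delta,F)=\Psi(\delta,\partial F)$ for a unique pairing $\Psi$, which is nonzero and continuous in its second variable.

Bol's classical identity states that
\[
\partial(\gamma F)=(\det\gamma)^{k-1}\,\gamma(\partial F).
\]
The factor $\eps_p^{-1}(a+cz)$ in the action is locally constant, so it does not affect the identity. It follows that $\Psi$ is $\Gamma$-invariant, and that it is an eigenvector in $\Symb_{w^*}$ with system $x^*$. This system is non-Eisenstein, as it belongs to $\rho_x\otimes\chi^{k-1}$. Also $w^*\neq z^2$. By Lemma \ref{lem:compare}, $x^*$ occurs in $M^\dagger_{w^*}(\Gamma)$, so it is a point of $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $x=x_{f,\crit}$ and $h=k-1$. Proposition \ref{prop:companion} is the implication (c)$\Rightarrow$(b).

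\smallskip
(b)$\Rightarrow$(a). Let $y$ be a companion point. By Chebotarev's theorem, $\rho_y\cong\rho_x\otimes\chi^{h}$. So $y$ is non-Eisenstein, and by \eqref{eq:det} it has the arithmetic weight $\kappa(x)z^{-2h}$. Its slope is zero. By (C3) and (C4), $y$ is a limit of points $y_n$ with $\rho_{y_n}^I\neq0$.

Let $\rho$ be the representation near $y$ given by (C2). A specialization of $\rho$ has a nonzero $I$-invariant vector if and only if any two rows taken from the matrices $\rho(g)-1$, $g\in I$, become linearly dependent. This is a closed condition, so $\rho_y^I\neq0$. Hence $\rho_x$ has a nonzero $G$-stable subspace on which $I$ acts by $\chi^{-h}$. Since $\chi^{-h}$ has infinite order on $I$, this subspace meets the line $\psi_1$ of \eqref{eq:ord} trivially. So \eqref{eq:ord} splits.

\smallskip
(a)$\Rightarrow$(c). Suppose that \eqref{eq:ord} splits and that $\kappa$ is unramified, hence \'etale, at $x$. Then $\kappa$ identifies a neighborhood of $x$ with a closed disc $\Sp R$, where the point with coordinate $s$ has weight $\kappa(x)\exp(s\log z)$. For large $n$, the point $s=s_n$ is the only point of this neighborhood of weight $\kappa(x)z^{s_n}$. By (C3), it is classical and cuspidal.

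Shrink the disc so that (C2) gives $\rho:G_\Q\to\GL_2(R)$, and so that $U_p/x(U_p)-1$ has norm less than $1$. The diamond operators are constant on the disc, so \eqref{eq:det} gives
\begin{equation}\label{eq:detfamily}
\det\rho=\det\rho_x\cdot\exp(-s\log\chi).
\end{equation}

Since $x$ has slope $h$, the function $u=p^{-h}U_p$ is a constant unit times a function at distance less than $1$ from $1$. So there is a continuous unramified character $\mu:G\to R^\times$ sending geometric Frobenius to $u^{-1}$. Put
\[
\sigma=\rho|_G\otimes_R\mu .
\]
At the point $s_n$, twisting by $\mu$ preserves the Hodge--Tate weights and divides $\varphi$ by $u(s_n)$. It therefore turns the eigenvalue $U_p(s_n)$ into $p^h$. By (C4), both $(\Cp\otimes\sigma_{s_n})^G$ and $(B_h\otimes\sigma_{s_n})^G$ are nonzero for large $n$. Also, $\sigma_0$ is an unramified twist of $\psi_1\oplus\psi_2$. Proposition \ref{prop:local} shows that $\det\tilde\sigma$ is Hodge--Tate.

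By \eqref{eq:detfamily},
\[
\det\tilde\sigma\equiv\mu^2\cdot\det\rho_x\cdot(1-s\log\chi)\pmod{s^2}.
\]
The first two factors have Hodge--Tate inverses, so $1-s\log\chi$ is Hodge--Tate. But this character is the extension of $L$ by $L$ with class $-\log\chi$. If it were Hodge--Tate, it would split after tensoring with $\Cp$. This is impossible, because $\log\chi\neq0$ in $H^1(G,\Cp)$.
\end{proof}

\begin{remark}\label{rem:steinberg}
If $f$ is ordinary and $\eps_p$ does not have conductor $p^r$, then newform theory gives $r=1$, $\eps_p=1$ and $k=2$. This degenerate case is also noted in \cite[\S2.1]{Ber}. Here $f$ defines a single point $x$, of slope zero, and all three conditions fail for it. The two characters in \eqref{eq:ord} are crystalline while $\rho_f|_G$ is not \cite{Sai}, so (a) fails. A companion point would have slope $-1$, so (b) fails. The proof of Proposition \ref{prop:companion} applies unchanged with $\tilde f=f$, so (c) fails.
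\end{remark}

\end{document}
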